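\documentclass[12pt, a4paper]{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\title{Elation groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elation generalised quadrangles of order $(s,t)$, with $st$ odd, that
are not assumed to be skew-translation quadrangles. We prove that
(i) if $s\le t$, then the elation group has prime exponent and class at most two,
its derived subgroup is its group of symmetries about the base point, and the
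tangent subgroups of its Kantor family are normal;
(ii) if $s>t$ are powers of a prime and the tangent subgroups are normal, then
the quadrangle is a skew-translation quadrangle or the dual of $\mathsf H(4,q^2)$; and
(iii) in a $p$-group of odd order, the normality axiom for an AS-configuration is redundant.
\end{abstract}

\maketitle

\section{Introduction}

A finite \emph{generalised quadrangle} of order $(s,t)$ has $s+1$ points on each
line and $t+1$ lines on each point, and a point off a line is collinear with
exactly one point of that line. We always assume that $s,t>1$. Apart from the
Payne derived quadrangles, every known example is, up to duality, an
\emph{elation generalised quadrangle} (EGQ): some group $G$ of automorphisms
fixes every line on a point $\infty$ and acts regularly on the points not
collinear with $\infty$. Kantor~\cite{Kantor} showed that an EGQ is encoded by
subgroups $A_i<A_i^*$ of $G$, for $0\le i\le t$, forming a \emph{Kantor family}.

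Which groups can occur as $G$? For translation planes, Andr\'e's theorem says
that the corresponding group is elementary abelian. For quadrangles,
Frohardt~\cite{Frohardt} proved that $G$ is a $p$-group if $s\le t$, but finer
information has required further hypotheses. The cases where $s$ or $t$ is prime
are settled in~\cite{BTVM,BPS}. If $G$ contains $t$ symmetries about $\infty$,
then the quadrangle is a \emph{skew-translation generalised quadrangle} (STGQ),
and the STGQ of order $(q,q)$ are well understood. For $q$ odd, Bamberg, Glasby
and Swartz~\cite{BGS} deduced from work of Ghinelli~\cite{Ghinelli} and
Yoshiara~\cite{Yoshiara} that the symplectic quadrangle $\mathsf W(3,q)$ is the
only one; K.~Thas~\cite{ThasCentral} gave an independent proof. For $q$ even,
Feng~\cite{Feng}, completing work of Ott, proved Payne's conjecture that $G$ is
abelian. These proofs apply Andr\'e's theorem to the quotient of $G$ by the
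symmetries. A general EGQ comes with no such quotient.

Call a Kantor family \emph{normal} if every $A_i^*$ is normal in $G$. This is a
local Moufang condition: it says that $A_i^*\cap A_j^*$ is a root group whenever
$i\neq j$. Questions about the presence of root groups in elation groups go back
to Knarr (see~\cite{ThasKnarr}). Elation groups can be badly behaved: for $q$ even,
$\mathsf H(3,q^2)$ has elation groups of class three~\cite{Rostermundt}. Our first
result is an analogue of Andr\'e's theorem for all EGQ with $s\le t$ and $st$ odd.

\begin{theorem}\label{thm:structure}
Let $\cQ$ be an EGQ of order $(s,t)$, with $s\le t$ and $st$ odd. Let $G$ be an
elation group, and let $U$ be the group of symmetries about $\infty$ that lie in $G$.
\begin{enumerate}[{\rm(i)}]
\item The Kantor family is normal, and each $A_i$ is elementary abelian.
\item $G$ has prime exponent, and $G'=\Phi(G)=U\le\Z(G)$. The conjugacy class of a
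nontrivial element $a\in A_i$ is $aU$.
\item Every triad of points containing $\infty$ has $0$, $1$, $1+t/s$ or $1+t$ centres.
\item Suppose $m:=t/s>1$. Then $s=m^n$ for some integer $n$. If $n$ is odd, then $G$ is
elementary abelian. If $n$ is even, then $|U|$ is an odd power of $m$ and $|U|<s$.
\end{enumerate}
\end{theorem}

So $\cQ$ is a translation generalised quadrangle (TGQ) unless $G$ contains a
nontrivial symmetry about $\infty$. When $s=t$, a single pair of lines now
suffices to recognise either of the known types of EGQ.

\begin{corollary}\label{cor:square}
Let $\cQ$ be an EGQ of order $(q,q)$, with $q$ odd, and let $G$ be an elation group.
\begin{enumerate}[{\rm(i)}]
\item If some line on $\infty$ belongs to a regular pair of non-concurrent lines,
then $G$ is elementary abelian and $\cQ$ is a TGQ.
\item If some line on $\infty$ belongs to an antiregular pair, then $\cQ\cong\mathsf W(3,q)$.
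\item If $q$ is the square of a prime, then $\cQ$ is a TGQ or $\cQ\cong\mathsf W(3,q)$.
\end{enumerate}
\end{corollary}

We do not prove the conclusion of (iii) for all odd $q$; the obstacle is described
at the end of the paper.

A \emph{$4$-gonal partition} of a group $G$ of order $q^3$ is a family of subgroups
$U_0,\dots,U_{q+1}$ of order $q$ such that $U_iU_j\cap U_k=\{1\}$ for distinct
$i,j,k$ (see~\cite[\S10.2]{FGQ}). Its cosets are the lines of a quadrangle of
order $(q-1,q+1)$. It is an \emph{AS-configuration} if one member, say $U_0$, is
normal. The classification in~\cite{BGS} depends on this normality, which we show
to be automatic.

\begin{theorem}\label{thm:partition}
Let $q$ be an odd prime power. Every $4$-gonal partition of a group $G$ of order
$q^3$ has a normal member. Hence $G$ is the Heisenberg group over $\F_q$, and the
partition is the one arising from $\mathsf W(3,q)$.
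\end{theorem}

For $s>t$ we have to assume that the Kantor family is normal. We then obtain a
characterisation of the dual Hermitian quadrangle.

\begin{theorem}\label{thm:hermitian}
Let $s>t$ be powers of an odd prime, and let $\cQ$ be an EGQ of order $(s,t)$ with
a normal Kantor family. Then either $\cQ$ is an STGQ, or $(s,t)=(q^3,q^2)$ and
$\cQ$ is the dual of $\mathsf H(4,q^2)$.
\end{theorem}

The paper is organised as follows. Section~\ref{S:background} collects the
counting tools. Theorem~\ref{thm:structure} is proved in Section~\ref{S:structure};
the key observation is that a normal subgroup which meets almost all the $A_i$
must be supplemented by one of them, and a Frattini subgroup has no proper supplement.
Corollary~\ref{cor:square} is deduced in Section~\ref{S:square}.
Sections~\ref{S:partition} and~\ref{S:hermitian} contain the proofs of
Theorems~\ref{thm:partition} and~\ref{thm:hermitian}.

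\section{Background theory}\label{S:background}

A \emph{Kantor family} of order $(s,t)$ in a group $G$ of order $s^2t$ consists of
subgroups $A_0,\dots,A_t$ of order $s$ and \emph{tangent subgroups}
$A_0^*,\dots,A_t^*$ of order $st$ such that
\begin{itemize}
\item[(K1)] $A_i\le A_i^*$;
\item[(K2)] $A_i^*\cap A_j=\{1\}$ for $i\ne j$;
\item[(K3)] $A_iA_j\cap A_k=\{1\}$ for distinct $i,j,k$.
\end{itemize}
The associated quadrangle has as points the elements of $G$, the cosets $A_i^*g$
and a symbol $\infty$. Its lines are the cosets $A_ig$ and symbols $L_0,\dots,L_t$.
The line $L_i$ contains $\infty$ and the points $A_i^*g$, and all other incidence
is containment. Every EGQ arises in this way~\cite[\S8.2]{FGQ}, and it is a TGQ
if $G$ is abelian~\cite[8.2.3]{FGQ}. By (K2) we have $G=A_i^*A_j$ for $i\neq j$,
so $A_j$ acts regularly on the cosets of $A_i^*$. For a normal family, the
symmetries about $\infty$ in $G$ form the subgroup
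\[
U=\bigcap_i A_i^*,
\]
and $\cQ$ is an STGQ if $|U|=t$.

We use the following facts from~\cite[1.2.2--1.2.4]{FGQ}. The number $s+t$ divides
$st(s+1)(t+1)$; we have $t\le s^2$; and if $s=t^2$, then any three pairwise
non-concurrent lines have exactly $t+1$ transversals. We also use a piece of
arithmetic. If $m>1$ and $x$ are powers of the same prime, then $m+1$ divides $x-1$
precisely when $x$ is an even power of $m$, and $m+1$ divides $x+1$ precisely when
$x$ is an odd power of $m$.

\begin{lemma}\label{lem:cosets}
Each coset $A_ig$ outside $A_i^*$ contains exactly one element of $\bigcup_{j\ne i}A_j$.
In particular, the $A_j$ generate $G$.
\end{lemma}

\begin{proof}
By (K2) and (K3), the $t(s-1)$ nontrivial elements of the $A_j$ with $j\neq i$ lie
in distinct cosets of $A_i$, all outside $A_i^*$. There are $st-t$ such cosets.
\end{proof}

Let $e$, $e_i$ and $e_i^*$ be the idempotents of $\mathbb CG$ obtained by averaging
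over $G$, $A_i$ and $A_i^*$. Put
\[
f_i=e_i-e_i^*,\qquad f=\sum_i f_i,\qquad \alpha=1+t/s,\qquad \nu=(s+t)/\gcd(s,t).
\]
Let $\pi_i$ and $\pi_i^*$ be the permutation characters of $G$ on the cosets of
$A_i$ and $A_i^*$. The next lemma is essentially Feng's analysis
in~\cite[\S2.1]{Feng}, and part (iii) is a form of Benson's congruence.

\begin{lemma}\label{lem:algebra}\
\begin{enumerate}[{\rm(i)}]
\item $f^2=\alpha f$.
\item A nontrivial linear character of $G$ is trivial on at most $\alpha$ of the $A_j$.
If $N$ is a normal subgroup of $G$, then
\[
\sum_j\bigl(|G:A_jN|-1\bigr)\le\alpha\bigl(|G:N|-1\bigr).
\]
\item $\sum_j\bigl(\pi_j(g)-\pi_j^*(g)\bigr)$ is divisible by $\nu$ for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:cosets} says that $\sum_{j\ne i}se_i(se_j-1)=s^2te-ste_i^*$, that is,
\[
e_i\sum_{j\neq i}e_j=te+(t/s)f_i.
\]
For $i\ne j$ we have $e_i^*e_j=e_je_i^*=e_i^*e_j^*=e$. Hence $f_if_j=e_ie_j-e$ for
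$i\neq j$, and $e_i^*f=fe_i^*=0$. It follows that $f_if=\alpha f_i$, which gives (i).

Let $W$ be a $\mathbb CG$-module with no nonzero fixed vector. On $W$, the operators
$f/\alpha,e_0^*,\dots,e_t^*$ are mutually orthogonal idempotents, and
$\sum e_j=f+\sum e_j^*$. Taking traces gives $\sum_j\dim W^{A_j}\le\alpha\dim W$.
We obtain (ii) by taking $W$ to be one-dimensional, or to be the complement of the
constants in $\mathbb C[G/N]$.

The multiplicity of an irreducible character $\chi$ in $\sum(\pi_j-\pi_j^*)$ is
$\chi(f)$, which is $\alpha$ times the rank of $f$ in the corresponding module.
So $\sum(\pi_j-\pi_j^*)=\alpha\theta$ for a character $\theta$. The values of
$\theta$ are rational, hence integers, and $\nu$ is the numerator of $\alpha$.
\end{proof}

For $g\in G$, let $c(g)$ be the number of $i$ with $g\in A_i^*$. If $g$ lies in no
$A_i$, then $c(g)$ is the number of centres of the triad $\{\infty,1,g\}$.

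\begin{lemma}\label{lem:benson}
Suppose that $G$ is a $p$-group, $p$ is odd, and the family is normal. If no
conjugate of $g$ lies in any $A_j$, then $\nu$ divides $c(g)$. In particular, if
$U\neq\{1\}$, then $\nu$ divides $t+1$.
\end{lemma}

\begin{proof}
The sum in Lemma~\ref{lem:algebra}(iii) equals $-s\,c(g)$, and $\nu$ is coprime to $p$.
For the last statement take $1\neq g\in U$.
\end{proof}

Finally we recall the Baer correspondence. Let $G$ have odd prime exponent, let
$G'\le N\le\Z(G)$, and let $\beta\colon V\times V\to N$ be the commutator map on
$V=G/N$. Writing $V$ and $N$ additively, we may identify $G$ with $V\times N$, where
\begin{equation}\label{E:baer}
(v,n)(v',n')=\bigl(v+v',\,n+n'+\tfrac12\beta(v,v')\bigr).
\end{equation}
Every subgroup of $G$ is then an $\F_p$-subspace of $V\times N$.

\section{The structure of an elation group when $s\le t$}\label{S:structure}

Throughout this section $s\le t$ and $st$ is odd. By Frohardt's theorem, $G$ is a
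$p$-group for an odd prime $p$. Thus $\alpha=\nu$ is an integer and $2\le\alpha\le 2t/s$.

\begin{lemma}\label{lem:key}
If $N$ is a normal subgroup of $G$, then there are at least two indices $j$ for
which $A_j\cap N=\{1\}$ or $A_jN=G$.
\end{lemma}

\begin{proof}
Put $n=|G:N|$, and suppose that $A_j\cap N\ne\{1\}$ and $A_jN\ne G$. Then
$|G:A_jN|=n|A_j\cap N|/s$ is at least $3n/s$ and also at least $3$. Hence
$|G:A_jN|-1\ge 2n/s$. If this held for $t$ indices, then
Lemma~\ref{lem:algebra}(ii) would give $2nt/s\le\alpha(n-1)<2nt/s$.
\end{proof}

\begin{propn}\label{propn:normal}
The Kantor family is normal, each $A_j$ is elementary abelian, and $\Phi(G)\le U$.
\end{propn}

\begin{proof}
Suppose that $A_k^*$ is not normal, and let $\overline G$ be the permutation group
induced by $G$ on its cosets. Then $\overline G$ is transitive but not regular, so
it is nonabelian. For $j\ne k$, the image $\overline{A_j}\cong A_j$ is a regular
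subgroup, and hence a proper one. Let $N$ be the preimage in $G$ of
$\Phi(\overline G)$. Then $A_jN\neq G$ for all $j\ne k$. By Lemma~\ref{lem:key},
there is $j\ne k$ with $A_j\cap N=\{1\}$. This $A_j$ embeds in $G/N$, so it is
abelian. A regular abelian permutation group is its own centraliser, and therefore
$\Z(\overline G)\le\overline{A_j}$. But $\Z(\overline G)$ meets the nontrivial
normal subgroup $\Phi(\overline G)$ nontrivially, contradicting $A_j\cap N=\{1\}$.

Hence the family is normal, and $A_j\cong G/A_k^*$ whenever $j\neq k$. As
$t+1\ge3$, all of these groups are isomorphic. By Lemma~\ref{lem:key} with
$N=\Phi(G)$, some $A_j$ meets $\Phi(G)$ trivially and so is elementary abelian.
Thus every $G/A_k^*$ is elementary abelian, and $\Phi(G)\le U$.
\end{proof}

From now on we write $r=|U|$ and $D=\bigcup_i A_iU$. Note that $c(g)=1$ for
$g\in D\setminus U$, by (K2).

\begin{lemma}\label{lem:class}
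If $1\ne a\in A_i$, then $a^G=aU$. Moreover $G'=\Phi(G)=U$ and $r\le s$.
\end{lemma}

\begin{proof}
Let $g\in aU$. As $c(g)=1$, Lemma~\ref{lem:benson} shows that some conjugate of $g$
lies in some $A_j$. All conjugates of $g$ lie in $aU$, since $G'\le U$, and $a$ is
the only element of $aU$ in $\bigcup A_j$. So $a^G=aU$, and $U\le G'\le\Phi(G)\le U$.

The sets $A_iU\setminus U$ are pairwise disjoint, so $(t+1)(s-1)r\le s^2t-r$.
Hence $r<s^2/(s-1)\le 3s/2$. Since $r$ and $s$ are powers of $p$, we have $r\le s$.
\end{proof}

The second half of the next proof is adapted from an argument of Ghinelli and Ott
that appears in the appendix to~\cite{BGS}.

\begin{propn}\label{propn:central}
The subgroup $U$ is central, and $G$ has exponent $p$.
\end{propn}

\begin{proof}
Let $1\neq a\in A_i$ and $C=C_G(a)$. Then $A_i\le C$ and $|G:C|=r$. By Lemma~\ref{lem:cosets},
\[
\sum_{j\ne i}\bigl(|C\cap A_j|-1\bigr)<|C:A_i|=st/r.
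\]
If $A_j$ is intransitive on the class $aU$, then $|C\cap A_j|\ge3s/r$, and so
$|C\cap A_j|-1\ge 2s/r$ because $r\le s$. This cannot hold for all $j\neq i$.
Choose $j\ne i$ such that $A_j$ is transitive on $aU$.

The stabiliser $C\cap A_jU$ of $a$ in $A_jU$ has order $s\ge r$. If it lies in $U$,
then it equals $U$. Otherwise it contains an element of $bU=b^G$ for some
$1\neq b\in A_j$, so $b$ fixes some element of $aU$. As $A_j$ is abelian and
transitive, $b$ acts trivially on $aU$. Then so does every element of $b^G=bU$, and
hence so does $U$. In both cases $U$ centralises $a$. Since the $A_i$ generate $G$,
we conclude that $U\le\Z(G)$.

Thus $G$ has class at most two and is generated by elements of order $p$. As $p$ is
odd, $G$ has exponent $p$.
\end{proof}

\begin{lemma}\label{lem:centres}\
\begin{enumerate}[{\rm(i)}]
\item If $g\notin D$, then $c(g)\in\{0,\alpha\}$.
\item If $w\notin A_i^*$, then $|A_iw\cap D|=r$.
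\item $r\equiv t\pmod\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_i^*\cap D=A_iU$. For $i\ne j$, the group $A_i^*\cap A_j^*$ has order $t$
and meets $D$ in $U$. Therefore
\[
\sum_{g\notin D}c(g)=(t+1)s(t-r),\qquad
\sum_{g\notin D}c(g)\bigl(c(g)-1\bigr)=(t+1)t(t-r),
\]
and so $\sum_{g\notin D}c(g)(c(g)-\alpha)=0$. The set $D$ is closed under
conjugation, so $\alpha$ divides each $c(g)$ here by Lemma~\ref{lem:benson}. No term
of the last sum is negative, and (i) follows.

The set $A_iwU$ is a union of $r$ cosets of $A_i$ outside $A_i^*$. By
Lemma~\ref{lem:cosets} it contains exactly $r$ elements of $\bigcup A_j$, and these
lie in distinct cosets of $U$. This gives (ii). Finally, $A_iw$ meets each $A_k^*$
with $k\ne i$ exactly once, so $\sum_{g\in A_iw}c(g)=t$. Now (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Parts (i) and (ii) are Proposition~\ref{propn:normal}, Lemma~\ref{lem:class} and
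Proposition~\ref{propn:central}. Part (iii) follows from Lemma~\ref{lem:centres}(i),
since $c$ takes the value $t+1$ on $U$ and the value $1$ on $D\setminus U$.

For (iv) we have $\alpha=m+1$. If $r=1$, then $G$ is elementary abelian and
$t\equiv1\pmod{m+1}$ by Lemma~\ref{lem:centres}(iii), so $s=t/m$ is an odd power of $m$.
If $r>1$, then $r\equiv t\equiv-1\pmod{m+1}$ by Lemmas~\ref{lem:benson}
and~\ref{lem:centres}(iii). Then $r$ and $t$ are odd powers of $m$, and $s$ is an
even power. As $r\le s$, we have $r<s$.
\end{proof}

\section{Elation generalised quadrangles of order $(q,q)$}\label{S:square}

We keep the notation of Section~\ref{S:structure}, with $s=t=q$ and $\alpha=2$. If
$r=1$, then $G$ is elementary abelian. If $r=q$, then $\cQ$ is an STGQ, and so
$\cQ\cong\mathsf W(3,q)$ by~\cite[Theorem~1.1]{BGS}. Let $V=G/U$, let $V_i$ be the
image of $A_i$, and let $\beta\colon V\times V\to U$ be the commutator map. Then
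$\beta(V_i,V_i)=0$, and by Lemma~\ref{lem:class},
\begin{equation}\label{E:onto}
\beta(a,V)=U\qquad\text{for all nonzero }a\in V_i.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
In (i) and (ii) we may take the pair to be $\{L_j,A_i\}$ with $i\neq j$. Its
transversals are $L_i$ and the lines $A_ja$ with $a\in A_i$.

(i) Regularity means that $A_ib$ meets $A_ja$ for all $a\in A_i$ and $b\in A_j$. An
equation $a'b=b'a$ with $a'\in A_i$ and $b'\in A_j$ forces $a'=a$ and $b'=b$, as we
see modulo $U$. So $\beta(V_i,V_j)=0$. Suppose that $r>1$, and let $\mu$ be a nonzero
linear functional on $U$. By~\eqref{E:onto}, the subspace orthogonal to $V_i$ under
$\mu\beta$ has order $|V|/q=q^2/r$. It contains $V_i+V_j$, which has order $q^2$,
a contradiction.

(ii) Let $1\neq b\in A_j$. The line $A_ib$ meets $L_i$, and it meets $A_ja$ for each of
the at least $q/r$ elements $a\in C_{A_i}(b)$. By antiregularity it meets at most two
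transversals. Hence $r=q$.

(iii) Let $q=p^2$. We must rule out $r=p$. In that case $\beta$ is an alternating form
on $V\cong\F_p^5$. Put $E=\bigcup V_l$. In the coordinates~\eqref{E:baer} we have
$A_l=\{(v,\varphi(v)):v\in V_l\}$, where $\varphi\colon E\to\F_p$ is linear on each
$V_l$. Suppose that $x$, $y$ and $x+y$ are nonzero vectors in three different $V_l$.
Applying (K3) to their scalar multiples gives
\[
\lambda\bigl(\varphi(x)+\varphi(y)-\varphi(x+y)\bigr)+\tfrac12\lambda^2\beta(x,y)\neq0
\qquad\text{for all }\lambda\in\F_p^*.
\]
Hence exactly one of $\varphi(x)+\varphi(y)-\varphi(x+y)$ and $\beta(x,y)$ is zero.

We claim that if $a\in V_i$ and $b\in V_j$ are nonzero, with $i\ne j$, $a+b\in E$ and
$\beta(a,b)=0$, then $\beta(a,V_j)=0$. Let $X=\{y\in V_j:a+y\in E\}$. Then $0,b\in X$,
and $|X|=p$ by Lemma~\ref{lem:centres}(ii). Apply the previous paragraph to the vectors
$a+y$ and $y'-y$, for distinct $y,y'\in X$. It shows that any two of the $p$ pairs
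\[
\bigl(\varphi(a+y)-\varphi(y),\ \beta(a,y)\bigr),\qquad y\in X,
\]
agree in exactly one coordinate. So they all agree in the same coordinate, and
comparing $y=0$ with $y=b$ gives $\beta(a,X)=0$. If $\beta(a,V_j)\ne0$, then
$X=\F_pb$, and so $\langle a,b\rangle\subseteq E$. The preimage of
$\langle a,b\rangle$ in $G$ is elementary abelian of order $p^3$, and it meets $p+1$
of the $A_l$ in subgroups of order $p$. Together with $U$, these subgroups form a
$(p+2)$-arc of $\PG(2,p)$, which is impossible as $p$ is odd. This proves the claim.

Since $\dim V$ is odd, $\beta$ has a nonzero vector $\rho$ in its radical. Choose $i$
such that $\rho\notin A_i^*/U$. By Lemma~\ref{lem:centres}(ii), the coset $\rho+V_i$
contains distinct vectors $b\in V_j$ and $b'\in V_k$, and then $i,j,k$ are distinct.
The vector $a=b'-b\in V_i$ is orthogonal to $b$ and $b'$. By the claim, applied to
$(a,b)$ and to $(a,-b')$, the functional $\beta(a,\cdot)$ vanishes on $V_i$, $V_j$ and
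$V_k$. It is nonzero by~\eqref{E:onto}, and this contradicts Lemma~\ref{lem:algebra}(ii).
\end{proof}

\section{$4$-gonal partitions and AS-configurations}\label{S:partition}

In this section $q$ is a power of an odd prime $p$, and $U_0,\dots,U_{q+1}$ is a
$4$-gonal partition of a group $G$ of order $q^3$. Part (ii) of the next lemma is a
variant of Yoshiara's result~\cite[Lemma~6]{Yoshiara}.

\begin{lemma}\label{lem:cover}\
\begin{enumerate}[{\rm(i)}]
\item A nontrivial linear character of $G$ is trivial on at most two of the $U_i$.
\item Every element of $G$ is conjugate to an element of some $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_i$ and $\pi_i$ now refer to $U_i$, and put $f=\sum_i(e_i-e)$. As in
Lemma~\ref{lem:cosets}, each nontrivial coset of $U_i$ contains exactly one element of
$\bigcup_{j\ne i}U_j$. Hence $e_i\sum_{j\ne i}e_j=qe+e_i$, and so $f^2=2f$. This gives
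(i). As in Lemma~\ref{lem:algebra}, it also gives $\sum_i(\pi_i-1)=2\theta$ for an
integer-valued character $\theta$. Thus $\sum_i\pi_i(g)\equiv q+2\pmod 2$, and so some
$\pi_i(g)$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $V=G/\Phi(G)$, $v=|V|$ and $u_i=|U_i\cap\Phi(G)|$. Let $V_i$ be the image of $U_i$,
and let $X_i$ be its annihilator in the dual space $V^*$. Then $|X_i|=vu_i/q$, and
$|X_i|\ge p$ since $U_i\neq G$. By Lemma~\ref{lem:cover}(i), every subspace $S$ of $V^*$ satisfies
\begin{equation}\label{E:twice}
\sum_i\bigl(|X_i\cap S|-1\bigr)\le2\bigl(|S|-1\bigr).
\end{equation}
Taking $S=V^*$, we find first that $v>q$, so that $v\ge3q$, and then that
$\sum u_i\le2q+q^2/v\le7q/3$. If $\tau$ is the number of $i$ with $u_i=1$, then
$\tau+3(q+2-\tau)\le 7q/3$. Hence $\tau\ge q/3+3$.

We show next that $v\ge q^2$. The $U_i$ do not cover $G$, so $G$ is nonabelian by
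Lemma~\ref{lem:cover}(ii). In a quotient of $G$ whose derived subgroup has order $p$,
commutation defines a nonzero alternating form on $V$. Let $R$ be its radical, and let
$S$ be the annihilator of $R$, of order $w^2$ say. If $u_i=1$, then $U_i$ is abelian,
so $V_i+R$ is totally isotropic and $|X_i\cap S|\ge w$. By~\eqref{E:twice} we have
$\tau\le2(w+1)$. Thus $w>q/6$, and so $w\ge q/p$. If $u_i\ge p$, it follows that
\[
|X_i\cap S|\ge |X_i||S|/v=u_iw^2/q\ge w.
\]
So $|X_i\cap S|\ge w$ for every $i$, and~\eqref{E:twice} yields $q+2\le2(w+1)$. Hence
$w\ge q$ and $v\ge q^2$.

By Lemma~\ref{lem:cover}(ii), the $V_i$ cover $V$. If two of the $u_i$ exceeded $1$,
we would have $v-1\le q(q-1)+2(q/3-1)<q^2-1$. So we may assume that $u_i=1$ for all
$i>0$. Then every element of $\Phi(G)$ is conjugate to an element of
$B=U_0\cap\Phi(G)$. Let $K$ be the largest normal subgroup of $G$ inside $B$. If
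$K<\Phi(G)$, choose $g\in\Phi(G)\setminus K$ such that $gK$ is central in $G/K$. The
conjugates of $g$ lie in $gK$, so $g\in B$, and $\langle g\rangle K$ contradicts the
choice of $K$. Therefore $\Phi(G)\le U_0$, and $U_0$ is normal. The last statement of
the theorem is now~\cite[Corollary~3.4]{BGS}.
\end{proof}

\section{A characterisation of the dual of $\mathsf H(4,q^2)$}\label{S:hermitian}

Throughout this section $s>t$ are powers of an odd prime $p$, and the Kantor family is
normal. Put $m=s/t$, so that $\nu=m+1$. Since $s\equiv-t\pmod{m+1}$, the condition that
$s+t$ divides $st(s+1)(t+1)$ shows that $m+1$ divides $t^2-1$. So $t$ is a power of $m$.
As before, the groups $A_j$ and $G/A_k^*$ are all isomorphic to one group $A$.

The subgroup $N$ in the next lemma is a factorised normal subgroup of the kind studied
by Hachenberger~\cite{Hachenberger}.

\begin{lemma}\label{lem:sub}
Let $B$ be a characteristic subgroup of $A$ of order $\sigma$, where $1<\sigma<s$. Let
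$B_j$ and $N_k/A_k^*$ be the corresponding subgroups of $A_j$ and $G/A_k^*$, and put
$N=\bigcap_kN_k$. Then the subgroups $B_j$ and $N\cap A_j^*$ form a Kantor family of
order $(\sigma,t)$ in $N$. The images of the $A_j$ in $G/N$ meet pairwise trivially,
and $\sqrt t\le\sigma\le m$.
\end{lemma}

\begin{proof}
For $j\neq k$ we have $A_j\cap N_k=B_j$. Hence $A_j\cap N=B_j$ and
$|N:N\cap A_i^*|=\sigma$. By Lemma~\ref{lem:cosets}, an element of $N\setminus A_i^*$ has
a unique expression $ab$ with $a\in A_i$ and $1\neq b\in A_j$, $j\neq i$. Then
$b\in N_i$, so $b\in B_j$ and $a\in B_i$. Thus $|N\setminus A_i^*|=t\sigma(\sigma-1)$,
which gives $|N\cap A_i^*|=\sigma t$ and $|N|=\sigma^2t$. So we have a Kantor family,
and $t\le\sigma^2$.

As $A_j\cap A_iN\le A_j\cap N_i=B_j$, the images of the $A_j$ are $t+1$ subgroups of
order $s/\sigma$ that meet pairwise trivially in a group of order $(s/\sigma)^2$. Hence
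$t\le s/\sigma$.
\end{proof}

\begin{lemma}\label{lem:stgq}
If $A$ is abelian, or if $t=m$, then $\cQ$ is an STGQ.
\end{lemma}

\begin{proof}
If $A$ is abelian, then $G'\le U$. On a one-dimensional module, $f$ acts as the number of
$i$ with $f_i\ne0$. As $\alpha$ is not an integer, Lemma~\ref{lem:algebra}(i) shows that
this number is zero. So a linear character that is trivial on $A_i$ is trivial on
$A_i^*$. Hence $A_i^*\le A_iG'\le A_iU$, and $|U|=t$.

Now let $t=m$, so that $s=t^2$. For $i\ne j$ and $g\notin A_i^*$, the lines $L_j$, $A_i$
and $A_ig$ have $t$ transversals besides $L_i$. So $g$ has exactly $t$ expressions $aba'$
with $a,a'\in A_i$ and $b\in A_j$. Therefore
\[
s^3e_ie_je_i=s^2e_i+t(s^2te-ste_i^*),
\]
which reduces to $f_if_jf_i=f_i/s$. It follows that $f_i$ and $f_j$ have the same rank
in every module, and so $\pi_i-\pi_i^*$ does not depend on $i$. If
$1\ne g\in A_i^*\cap A_j^*$, then $\pi_i(g)=0$ and $\pi_i^*(g)=s$. Hence $\pi_k^*(g)\ne0$
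for all $k$, that is, $g\in U$. Again $|U|=t$.
\end{proof}

If $A$ is nonabelian, then Lemma~\ref{lem:sub} with $B=A'$ gives $t\le m^2$. So for the
rest of the proof we may assume that
\begin{equation}\label{E:case}
A\text{ is nonabelian and }(s,t)=(q^3,q^2),\text{ where }q=m.
\end{equation}
Every proper nontrivial characteristic subgroup of $A$ now has order $q$, and so
$A'=\Phi(A)=\Z(A)$. Let $N$ and $B_j$ correspond to this subgroup as in
Lemma~\ref{lem:sub}, and put $T_j=N\cap A_j^*$. They form a Kantor family of order
$(q,q^2)$. By Theorem~\ref{thm:structure}, $N$ is elementary abelian and
$\bigcap T_j=\{1\}$. Since $U\le N$, we have $U=\{1\}$. Thus $G$ embeds in
$\prod_kG/A_k^*$, and $\Phi(G)\le N\le\Z(G)$.

The images $V_j$ of the $A_j$ form a spread of the $\F_p$-space $V=G/N$ of order $q^4$,
and $A_j^*=A_jT_j$. Taking $p$th powers defines a linear map $V\to N$ that sends $V_j$
into $B_j$. It is zero, because $V_k\le V_i+V_j$ and $B_k\cap(B_i+B_j)=0$ for distinct
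$i,j,k$. So $G$ has exponent $p$ and we may use~\eqref{E:baer}. Note that
$\beta(V_i,V_i)$ spans $B_i$, that $\beta(V_i,V)\subseteq T_i$, and that the $B_i$ span $N$.

Write $F=\F_{q^2}$ and $\bar x=x^q$, and fix $\delta\in F^*$ with $\bar\delta=-\delta$.
Let $\Tr\colon F\to\F_p$ and $\tr\colon\F_q\to\F_p$ be the trace maps.

\begin{propn}\label{propn:form}
We may identify $V$ with $F^2$, and $N^*$ with the space of Hermitian forms $h$ on
$F^2$, so that the $V_k$ are the one-dimensional $F$-subspaces and
\[
\langle h,\beta(v,w)\rangle=\Tr\bigl(\delta h(v,w)\bigr).
\]
Moreover, $T_k$ is spanned by $\beta(V_k,V)$.
\end{propn}

\begin{proof}
An element $g\in A_i^*\setminus N$ has $c(g)=1$. By Lemma~\ref{lem:benson} it is
conjugate to an element of some $A_j$, and necessarily $j=i$. For $0\neq v\in V_i$ and
$j\ne i$, this says that $T_i=B_i+\beta(v,V)=B_i+\beta(v,V_j)$. This proves the last
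statement. As $T_i=B_i\oplus(T_i\cap T_j)$, it also gives
\begin{equation}\label{E:nonsing}
\beta(v,V_j)=T_i\cap T_j .
\end{equation}
Let $Y_k\le N^*$ be the annihilator of $T_k$, and let $0\ne\mu\in Y_k$. Then $\mu\beta$
induces a nonzero form on $V/V_k$. If $i,j,k$ are distinct, then $V_i$ and $V_j$ both map
onto $V/V_k$, so $\mu$ is nonzero on $T_i\cap T_j$. By~\eqref{E:nonsing}, the induced
form is nondegenerate.

Relabel three of the indices as $0,1,\infty$, and write $V=X\oplus X$ with
$V_\infty=0\oplus X$ and $V_k=\{(x,M_kx)\}$ for $k\ne\infty$, where $M_0=0$ and $M_1=1$.
The set $\cM$ of the $M_k$ has $q^2$ elements, and its nonzero elements are invertible.
The restrictions to $V_\infty$ of the forms $\mu\beta$, for $\mu\in N^*$, make up an
additive group $\Omega$ of order $q$. For $k\ne\infty$ we have $N=T_k\oplus B_\infty$.
So the forms $\mu\beta$ with $\mu\in Y_k$ are exactly
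\begin{equation}\label{E:rankone}
\bigl((x,y),(x',y')\bigr)\mapsto\omega(y-M_kx,\,y'-M_kx'),\qquad\omega\in\Omega,
\end{equation}
and the nonzero members of $\Omega$ are nondegenerate.

By~\eqref{E:nonsing}, the restrictions to $V_0\times V_\infty$ of all the forms
$\mu\beta$ make up an additive group $\mathcal C$ of order $q^2$. By~\eqref{E:rankone},
\[
\mathcal C=\{\omega(M\,\cdot\,,\,\cdot\,):M\in\cM\}\qquad\text{for each nonzero }\omega\in\Omega.
\]
Fix one such $\omega$. Then $\cM$ is an additive group, and
$\Omega=\{\omega(\kappa\,\cdot\,,\,\cdot\,):\kappa\in\cK\}$ for a subgroup $\cK\le\cM$ of
order $q$ with $1\in\cK$ and $\cK\cM\subseteq\cM$. Let $*$ denote the adjoint with
respect to $\omega$. The elements of $\cK$ are self-adjoint, as the forms in $\Omega$ are
alternating.

The restrictions to $V_0$ of the forms $\mu\beta$ make up a group of order $q$, which is
$\Omega$ by~\eqref{E:rankone} with $k=1$. Using the other values of $k$, we get
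$M^*M\in\cK$ for all $M\in\cM$. Replacing $M$ by $M+1$ gives $M+M^*\in\cK$. So $\cM$ is
closed under $*$, and $\cK$ is the set of its self-adjoint elements.

The endomorphisms $L$ with $L\cM\subseteq\cM$ form a ring inside $\cM$. It is a finite
division ring, hence a field, and it contains $\cK$. So products of elements of $\cK$
are self-adjoint elements of $\cM$, and $\cK$ is a field. Choose $0\neq J\in\cM$ with
$J^*=-J$. Then $\cM=\cK\oplus\cK J$ and $J^2=-J^*J\in\cK$. For $\kappa\in\cK$ we have
$\kappa J-J\kappa=\kappa J+(\kappa J)^*\in\cK$. This defines a derivation of the finite
field $\cK$, which must be zero. Therefore $\cM$ is a field of order $q^2$, and $*$ is its
involutory automorphism.

Identify $X$ and $\cM$ with $F$. Then $\omega(x,y)=\omega(x\bar y,1)$, and so $\Omega$
consists of the forms $\Tr(\delta\kappa x\bar y)$ with $\kappa\in\F_q$. The
forms~\eqref{E:rankone} are thus of the shape $\Tr(\delta h)$ with $h$ Hermitian, and
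these $h$ span the group of all $q^4$ Hermitian forms on $F^2$. As $|N^*|=q^4$, the map
$\mu\mapsto\mu\beta$ gives the required identification.
\end{proof}

So $G$ and the subspaces $V_k$, $B_k$ and $T_k$ are determined up to isomorphism. It
remains to see how the $V_k$ lift to subgroups, and for this we need the following.

\begin{lemma}\label{lem:linear}
Let $L\colon F\to\F_q$ be additive. If $x\bar x+L(x)\neq0$ for all $x\neq0$, then $L=0$.
\end{lemma}

\begin{proof}
Define an additive map $\ell\colon\F_q\to F$ by $\tr(\kappa L(x))=\Tr(\ell(\kappa)x)$,
and let $\psi$ be a nontrivial additive character of $\F_p$. For $\kappa\in\F_q^*$ we
have $\sum_{x\in F}\psi(\tr(\kappa x\bar x))=-q$. Completing the square, the number of
solutions of $x\bar x+L(x)=0$ is therefore
\[
q-\sum_{\kappa\in\F_q^*}\psi\Bigl(-\tr\bigl(\ell(\kappa)\overline{\ell(\kappa)}/\kappa\bigr)\Bigr).
\]
This number is $1$, so $\tr\bigl(\ell(\kappa)\overline{\ell(\kappa)}/\kappa\bigr)=0$ for
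all $\kappa\neq0$.

Write $q=p^n$ and $\ell(\kappa)=\sum_{a=0}^{n-1}c_a\kappa^{p^a}$. The exponents of
$\kappa$ in the last expression are $p^a+p^b-1$, for $0\le a\le b<n$, and their multiples
by powers of $p$ modulo $q-1$. In base $p$, the number $p^a+p^b-1$ has the digit $p-1$ in
positions $0,\dots,a-1$, the digit $1$ in position $b$, and zeros elsewhere.
Multiplication by $p$ rotates the $n$ digits. Since $p-1\neq1$, for $a\ge1$ the exponent
$2p^a-1$ occurs only once, and its coefficient is $c_a\bar c_a$. By the linear
independence of the characters of $\F_q^*$, we have $c_a=0$ for $a\ge1$. Then
$\tr(c_0\bar c_0\kappa)=0$ for all $\kappa$, and so $c_0=0$ too.
\end{proof}

\begin{propn}\label{propn:unique}
Up to isomorphism, there is at most one normal Kantor family satisfying~\eqref{E:case}.
\end{propn}

\begin{proof}
There are $\F_p$-linear maps $\varphi_k\colon V_k\to N$, each determined modulo $B_k$, with
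\[
A_k=\{(v,n):v\in V_k,\ n\in\varphi_k(v)+B_k\}.
\]
As $A_k^*=A_kT_k$, it suffices to show that an automorphism of $G$ makes every
$\varphi_k$ zero.

Let $i,j,k$ be distinct and put $P=B_i+B_j+B_k$. Choose nonzero $a\in V_i$ and $b\in V_j$
with $a+b\in V_k$. The annihilator of $P$ consists of the Hermitian forms vanishing on
$V_i$, $V_j$ and $V_k$. It equals $\F_qh$, where $h(a,a)=h(b,b)=0$ and
$h(a,b)=\delta^{-1}$. Identify $N/P$ with $\F_q$ so that $\kappa h$ acts as
$y\mapsto\tr(\kappa y)$. Then $\frac12\beta(xa,xb)$ becomes $x\bar x$. Let $L(x)$ be the
image in $N/P$ of $\varphi_i(xa)+\varphi_j(xb)-\varphi_k(xa+xb)$. By (K3) we have
$x\bar x+L(x)\neq0$ for $x\neq0$, and so $L=0$ by Lemma~\ref{lem:linear}. That is,
\begin{equation}\label{E:cocycle}
\varphi_i(u)+\varphi_j(v)-\varphi_k(u+v)\in B_i+B_j+B_k
\end{equation}
whenever $u\in V_i$, $v\in V_j$ and $u+v\in V_k$.

For each $\F_p$-linear map $\varphi\colon V\to N$, the map $(v,n)\mapsto(v,n-\varphi(v))$
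is an automorphism of $G$. So we may assume that $\varphi_0=0$ and $\varphi_\infty=0$. For
$k\ne0,\infty$, we may then by~\eqref{E:cocycle} write $\varphi_k(x,y)=\xi_k(x)+\eta_k(y)$,
where $\xi_k\colon F\to B_0$ and $\eta_k\colon F\to B_\infty$ are additive.
Applying~\eqref{E:cocycle} to the indices $\infty,k,l$ gives
\[
\xi_k(x)-\xi_l(x)\in B_0\cap(B_\infty+B_k+B_l).
\]
Suppose that $M_k/M_l\notin\F_q$. Then no nonzero Hermitian form vanishes on all of
$V_0$, $V_\infty$, $V_k$ and $V_l$. Hence $N=B_0\oplus B_\infty\oplus B_k\oplus B_l$, and
$\xi_k=\xi_l$. As $\F_q^*$ is a proper subgroup of $F^*$, it follows that all the $\xi_k$
equal a single map $\xi$. In the same way, all the $\eta_k$ equal a single map $\eta$.
The automorphism given by $\varphi(x,y)=\xi(x)+\eta(y)$ now makes each $\varphi_k$ zero
modulo $B_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
By Lemmas~\ref{lem:sub} and~\ref{lem:stgq}, either $\cQ$ is an STGQ or~\eqref{E:case}
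holds. The dual of $\mathsf H(4,q^2)$ is a Moufang quadrangle of order $(q^3,q^2)$. The
root groups fixing all lines on a given point generate an elation group, and its Kantor
family is normal by the commutator relations~\cite[Chapter~5]{TW}. For this family
$U=\{1\}$ by Lemma~\ref{lem:benson}, since $q+1$ does not divide $q^2+1$. So it
satisfies~\eqref{E:case}, and Proposition~\ref{propn:unique} completes the proof.
\end{proof}

Two questions remain in odd characteristic. The first is whether a Kantor family with
$s>t$ must be normal. Lemma~\ref{lem:key} relies on the inequality $\alpha\le2t/s$, which
fails in that range.

The second is whether an EGQ of order $(q,q)$ can have $1<|U|<q$. If not, then every EGQ
of odd order $(q,q)$ is a TGQ or is $\mathsf W(3,q)$. Any proof of this must deal with a
construction of Shult and J.\,A.~Thas~\cite{ShultThas}. Suppose that $\mathsf W(7,r)$, with
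$r$ odd, has $r^3+1$ pairwise opposite totally isotropic planes $V_i$ such that no totally
isotropic line meets three of them. In the Heisenberg group $\F_r^8\times\F_r$, the
subgroups $V_i\times0$ and $V_i^\perp\times\F_r$ then form a Kantor family of order
$(r^3,r^3)$ with $|U|=r$. We do not know whether such planes exist.

\end{document}
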